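\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\long\def\Restate#1#2#3{\medskip\par\noindent
{\bf #1 \ref{#2}.} {\it #3}\par\medskip}

\begin{document}
\title[Quasi-isometries of Baumslag--Gersten groups]
{Quasi-isometric classification and rigidity of Baumslag--Gersten groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated group quasi-isometric to the
Baumslag--Gersten group is, modulo a finite normal subgroup, isomorphic
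to one of its finite index subgroups. We also give the complete
quasi-isometric classification of Brunner's one-relator groups
$\gen{a,b,t\mid ba^mb^{-1}=a^n,\ ta^kt^{-1}=b}$ with $|m|\ne|n|$, in
terms of three explicit arithmetic invariants. The rigidity theorem
holds whenever $k=1$ and $m,n$ are coprime. Without coprimality the
family contains groups that are quasi-isometric but not commensurable.
\end{abstract}
\maketitle

Gromov's program \cite{Gromov} asks how much of the algebra of a
finitely generated group can be recovered from the large scale geometry
of its Cayley graph. For a given family of groups this means sorting its
members into quasi-isometry classes, and then finding all the other
groups that belong to those classes.

The family treated here is built around the \emph{Baumslag--Gersten group}
$$\gen{a,t\mid (tat^{-1})\,a\,(tat^{-1})^{-1}=a^2}.$$
Baumslag \cite{Baumslag} showed that all its finite quotients are
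cyclic, and Gersten \cite{Gersten} that its Dehn function exceeds every
fixed tower of exponentials. Brunner \cite{Brunner} placed it, as
$G(1,2,1)$, in the family of one-relator groups
$$G(m,n,k)=\gen{a,b,t\mid ba^mb^{-1}=a^n,\ ta^kt^{-1}=b}.$$
Inverting generators, one can arrange that $k\ge1$ and $0<m\le|n|$.
\emph{We assume throughout that $0<m<|n|$ and $k\ge 1$.} The groups with
$m=|n|$ are the residually finite ones, and are not considered here.
Isomorphisms within the family were studied by Borschev and Moldavanskii
\cite{BM}.

Each $G(m,n,k)$ is an HNN extension of the Baumslag--Solitar group
$BS(m,n)=\gen{a,b\mid ba^mb^{-1}=a^n}$, whose geometry is well understood:

\begin{theorem*}[Farb--Mosher \cite{FM1,FM2}; Whyte \cite{WhyteBS}]
For $n,n'\ge2$ the groups $BS(1,n)$ and $BS(1,n')$ are quasi-isometric
exactly when $n$ and $n'$ have a common power. A finitely generated group
quasi-isometric to $BS(1,n)$ is, modulo a finite normal subgroup,
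commensurable with it. On the other hand, the groups $BS(m,n)$ with
$1<m<n$ are all quasi-isometric.
\end{theorem*}

There is also a general theory for groups that split over two-ended
subgroups. Papasoglu \cite{Papasoglu} proved that their JSJ
decompositions are preserved by quasi-isometries. Cashen and Martin
\cite{CM} derived complete invariants from this under further hypotheses.
One of these requires the edge groups to have two-ended commensurators,
and it fails here, since $BS(m,n)$ commensurates $\gen a$. Rigidity
theorems for such splittings, like that of Shepherd and Woodhouse
\cite{SW}, rely on a rich supply of finite covers, which the
Baumslag--Gersten group lacks. To our knowledge, both the classification
and the rigidity problem have been open for the groups $G(m,n,k)$.

Our first result is that the Baumslag--Gersten group is rigid in a very
strong sense.

\Restate{Theorem}{th:rigid}{Let $m$ and $n$ be coprime. If a finitely
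generated group $H$ is quasi-isometric to $G(m,n,1)$, then there is a
homomorphism $H\to G(m,n,1)$ with finite kernel and finite index image.}

Note that one does not have to pass to a finite index subgroup of $H$.
As a consequence we can list all torsion-free groups quasi-isometric to
the Baumslag--Gersten group: there is one for each finite cyclic quotient
(Corollary \ref{cor:BG}).

To state the classification, put
$$d=\gcd(m,n),\qquad \lambda=n/m,\qquad \delta=d/k.$$
Let $\UU(\lambda)$ be the group of positive units of $\Z[1/\lambda]$ if
$\lambda$ is an integer, and the group $\{|\lambda|^j: j\in\Z\}$
otherwise. Primes will always refer to a second group $G'=G(m',n',k')$.

\Restate{Theorem}{th:main}{For $G=G(m,n,k)$ and $G'=G(m',n',k')$ the
following are equivalent:
\begin{enumerate}
\item There is a bilipschitz bijection $G\to G'$.
\item $G$ and $G'$ are quasi-isometric.
\item $\lambda=\lambda'$, the ratio $\delta/\delta'$ lies in
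$\UU(\lambda)$, and $d,d'$ are either both equal to $1$ or both greater
than $1$.
\end{enumerate}}

For example, the groups $G(m,n,1)$ with $m,n$ coprime are pairwise not
quasi-isometric. This includes the pairs $G(1,2,1)$, $G(1,-2,1)$ and
$G(2,3,1)$, $G(2,5,1)$, whose Baumslag--Solitar subgroups are
quasi-isometric. For $d>1$ the class of $G(d,2d,1)$ remembers exactly the
odd part of $d$. The groups $G(4,6,1)$ and $G(6,9,1)$ are quasi-isometric
but not commensurable (Corollary \ref{cor:noncomm}), so coprimality
cannot be dropped from Theorem \ref{th:rigid}.

The bilipschitz maps are built in Section \ref{sec:construct}. The
construction uses Whyte's matching argument \cite{WhyteBilip} and, like
\cite{WhyteBS}, keeps control of a height function. It follows the
scheme of Behrstock and Neumann \cite{BN}, in which a map is extended
over a tree of spaces so that the error incurred on entering one space is
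not passed on to the next. Sections \ref{sec:pieces} and
\ref{sec:invariants} produce the invariants. They compare the rescaling
of heights, as in Farb--Mosher \cite{FM1}, on the two sides of an edge
group, in the manner of the stretch factors of \cite{CM}. Rigidity is
proved in Section \ref{sec:rigid}, where a count of covolumes takes the
place of finite covers.

\section{Blocks, pieces and lines}\label{sec:geometry}

Write $m=d\mu$ and $n=d\nu$, so that $\mu,\nu$ are coprime and
$1\le\mu<|\nu|$. In $G=G(m,n,k)$ put
$$c=a^d,\qquad u=a^k,\qquad B=\gen{a,b},\qquad C=\gen{c,b}.$$
Then $B\cong BS(m,n)$, $C\cong BS(\mu,\nu)$, $B=\gen a*_{\gen c}C$, and
$bt=tu$. We use the same letters $a,b,c,u,t$ in $G'$. We call the cosets
$gB$ \emph{blocks}, the cosets $gC$ \emph{pieces}, the cosets $g\gen b$
\emph{vertical lines}, the cosets $g\gen u$ \emph{horizontal lines}, and
the cosets $g\gen c$ \emph{rows}. The map $v\mapsto vt$ is a bijection
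from the vertical lines of $G$ to the horizontal ones.

We give $G$ the word metric for $a,b,t$, write $N_r$ for closed
$r$-neighborhoods, and call two sets \emph{parallel} if their Hausdorff
distance is finite. A \emph{coarse embedding} is a coarsely Lipschitz,
uniformly proper map. Two standard facts will be used without comment.
First, the inclusion of a finitely generated subgroup is a coarse
embedding. So ``bounded distance'' within a coset means the same in its
own word metric as in $G$, and a quasi-isometry taking one coset to
within bounded Hausdorff distance of another induces a quasi-isometry of
their own word metrics, with controlled constants. Second, a coarse
embedding $\Z\to\Z$ is coarsely onto, again with controlled constants.

Let $\rho$ be the affine action of $B$ on $\R$ in which $a$ adds $1/k$
and $b$ multiplies by $\lambda$. It is faithful on $C$ if $\mu=1$. Define
the \emph{height} $h$ and the coordinate $x$ by
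$\rho(g)(s)=\lambda^{h(g)}s+x(g)$. Then $x$ is constant on vertical
lines, and
$$x(gu)=x(g)+\lambda^{h(g)},\qquad x(gc)=x(g)+\delta\lambda^{h(g)}.$$
The values of $x$ on a piece form a coset of $\delta A$, where
$A=\Z[\lambda^{\pm1}]$. A choice of origin identifies any block with
$B$, and so gives it coordinates $(x,h)$. For each $r$ there is an $r'$
such that points $y,z$ of one block with $\dist(y,z)\le r$ satisfy
\begin{equation}\label{eq:box}
|h(y)-h(z)|\le r',\qquad |x(y)-x(z)|\le r'|\lambda|^{h(y)}.
\end{equation}

The $\gen a$-cosets in a block $X$ are the vertices of its Bass--Serre
tree $T_X$. Each has $|n|$ neighbors above it and $m$ below. The vertices
that meet a piece $P$ do so in the rows of $P$, and they span a subtree
$T_P$ in which each vertex has $|\nu|$ neighbors above and $\mu$ below.
Each vertex of $T_X$ lies in $d$ of these subtrees. A block is a single
piece if $d=1$, and contains infinitely many pieces otherwise.

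\begin{lemma}\label{le:block}
The following hold within a block.
\begin{enumerate}
\item Any two $\gen a$-cosets are parallel, with Hausdorff distance
bounded in terms of their distance in the tree. If $h(y)=h(z)$, then
$\sup_j\dist(yu^j,zu^j)$ is bounded in terms of $\dist(y,z)$.
\item For $j\ge0$, the vertical lines through $y$ and $yc^i$ meet a
common row of height $h(y)+j$ if and only if $\nu^j\mid i$, and one of
height $h(y)-j$ if and only if $\mu^j\mid i$. Every finite ascending path
in $T_P$ lies in the projection of a vertical line of $P$.
\item Vertical lines are geodesics in their piece, while rows are not
quasi-geodesics.
\item A vertical line is parallel to no horizontal line and to no other
vertical line.
\end{enumerate}
\end{lemma}
\begin{proof}
An element $g\in B$ of length at most $r$ conjugates $a^{N}$ to
$a^{N\lambda^{h(g)}}$, where $N=(mn)^r$. This gives (1). The first claim
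of (2) follows by induction from $c^\nu b=bc^\mu$ and coprimality. It
shows that the vertical lines through a row follow all $|\nu|^j$
ascending paths of length $j$ from that row. For (3), use the height
function and the identity $c^{\nu j+i}=bc^{\mu j}b^{-1}c^i$, which shows
that $c^j$ has length $O(\log|j|)$.

The first part of (4) is clear from heights. Suppose that $g\gen b$ is
parallel to $\gen b$, where we may take $h(g)=0$. The elements
$b^{-j}gb^j$ then form a finite set, so $g$ commutes with a nontrivial
power of $b$. Hence $x(g)=0$, and $g$ preserves the axis of $b$ in $T_B$.
Having height $0$, it fixes the vertex $\gen a$ of this axis. So $g=1$.
\end{proof}

Two more Bass--Serre trees will be needed. The tree $\cS$ has the blocks
as vertices, and each vertical line $v$ is an edge joining the block of
$v$ to that of $vt$. The edges at a block thus correspond to its vertical
and horizontal lines. The tree $\cT$ refines $\cS$ by the splitting
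$B=\gen a*_{\gen c}C$. Its vertices are the pieces and the
$\gen a$-cosets. Each row $g\gen c$ is an edge from $gC$ to $g\gen a$,
and each vertical line $g\gen b$ is an edge from $gC$ to $gt\gen a$.

An edge $\ell$ of $\cS$ or $\cT$ divides the blocks, respectively the
pieces, into two classes, and so partitions $G$ into two \emph{sides}.
Checking the generators $a,b,t$ in turn, one sees that an edge of the
Cayley graph joining the two sides has an endpoint on the coset $\ell$.
So if $Y$ and $Z$ lie on opposite sides, then
\begin{equation}\label{eq:sep}
N_r(Y)\cap N_r(Z)\subset N_r(\ell).
\end{equation}

\begin{lemma}\label{le:parallel}
Two horizontal lines of $G$ are parallel if and only if they lie in the
same block.
\end{lemma}
\begin{proof}
One direction is Lemma \ref{le:block}(1). Suppose that parallel
horizontal lines lie in different blocks. By \eqref{eq:sep} they are
parallel to every edge on the path in $\cS$ between these blocks. By
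Lemma \ref{le:block}(4), the first edge corresponds to a horizontal line
of the first block, and hence to a vertical line of the second. By the
same statement the path can neither end at the second block nor continue
from it.
\end{proof}

\section{Constructing bilipschitz maps}\label{sec:construct}

In this section we assume condition (3) of Theorem \ref{th:main} and
prove (1). We start with a quantitative form of an argument of Whyte
\cite{WhyteBilip}. Call a pseudometric space with finite balls
\emph{$r$-expanding} if $|N_r(S)|\ge2|S|$ for every finite subset $S$.

\begin{lemma}\label{le:match}
Let $E,E'$ be $r$-expanding and let $K\ge1$. Suppose that
$\psi\colon E\to E'$ and $\psi'\colon E'\to E$ are at most $K$-to-one,
send points at distance $s$ to points at distance at most $Ks+K$, and
have both compositions within $K$ of the identity. Then $\psi$ is within
distance $D=D(K,r)$ of a bijection.
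\end{lemma}
\begin{proof}
Choose $j$ with $2^j\ge K$ and put $D=Kjr+2K$. Relate $y\in E$ to
$y'\in E'$ if $\dist(\psi y,y')\le D$. For finite sets $S\subset E$ and
$S'\subset E'$, the sets $N_{jr}(\psi S)$ and $N_{jr}(\psi'S')$ have at
least $|S|$ and $|S'|$ elements. They consist of points related to points
of $S$ and $S'$ respectively. Hall's theorem gives injections in both
directions within the relation, and the Schr\"oder--Bernstein
construction combines them into a bijection.
\end{proof}

\begin{lemma}\label{le:theta}
There is an isomorphism $\theta\colon C\to C'$ with $\theta(b)=b$ and
$\rho'\circ\theta=\rho$. It satisfies $\theta(u^N)=u^N$ for some $N>0$.
\end{lemma}
\begin{proof}
If $\mu=1$, then $\delta A=\delta'A$, so $\rho$ and $\rho'$ identify $C$
and $C'$ with the same affine group. If $\mu>1$, write
$\delta=\pm\lambda^j\delta'$ and put $\theta(b)=b$,
$\theta(c)=b^jc^{\pm1}b^{-j}$. In both cases a nontrivial power of
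$\theta(c)$ lies in $\gen c$. So $\theta(u^N)$ is defined and is a power
of $u$ for suitable $N$, and $\rho'\circ\theta=\rho$ determines the
exponent.
\end{proof}

Given $g\in B$ and $g'\in B'$ of equal height, we call the map
$gC\to g'C'$, $gy\mapsto g'\theta(y)$, a \emph{model map}. Model maps are
uniformly bilipschitz for the word metrics of the pieces. They preserve
height and commute with right multiplication by $b$ and $u^N$. In
particular a model map $P\to P'$ induces a quasi-isometry
$T_P\to T_{P'}$ with uniform constants.

\begin{proposition}\label{pr:Phi}
There is a bilipschitz bijection $\Phi\colon B\to B'$ that restricts to a
model map on every piece.
\end{proposition}
\begin{proof}
If $d=d'=1$, take $\Phi=\theta$. Suppose that $d,d'>1$. The pieces and
$\gen a$-cosets of $B$ span a subtree of $\cT$, which we root at $C$.
Every other piece $Q$ has an \emph{entry vertex} $w_Q\in T_Q$, which it
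shares with its parent piece. So the children of a piece $P$ are
distributed $d-1$ to each vertex of $T_P$ other than $w_P$. Give the set
of children the pseudometric pulled back from $T_P$. All valences in
$T_P$ are at least $3$. When $T_P$ is rooted at $w_P$ (anywhere, if
$P=C$), each vertex therefore has at least two successors. It follows
that the set of children is $1$-expanding. The same applies in $B'$.

Put $\Phi=\theta$ on $C$. Suppose that $\Phi$ has been defined as a model
map $P\to P'$, inducing $\psi\colon T_P\to T_{P'}$. Lemma \ref{le:match}
gives a bijection $Q\mapsto Q'$ from the children of $P$ to those of $P'$
with
$$\dist(\psi(w_Q),w_{Q'})\le D.$$
Here $D$ depends only on the groups and on $\theta$. In particular it
does not depend on the distance from $\psi(w_P)$ to $w_{P'}$, since
deleting one vertex from each tree, wherever they are, changes the
constants of $\psi$ by a fixed amount.

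For a child $Q$ choose $y\in P\cap w_Q$ and $g\in Q\cap w_Q$ with
$\dist(y,g)\le d$. By Lemma \ref{le:block}(1), $\Phi(y)$ is within a
bounded distance of a point of $Q'\cap w_{Q'}$. Multiplying that point by
a bounded power of $b$, we get a point $g'\in Q'$ of height
$h(\Phi(y))=h(g)$. Define $\Phi$ on $Q$ to be the model map with
$\Phi(g)=g'$. These bounds depend only on $D$ and $\theta$, so they are
the same at every stage. Induction yields a bijection
$\Phi\colon B\to B'$.

By Lemma \ref{le:block}(1), the points $yu^{Nj}\in P$ and $gu^{Nj}\in Q$
are uniformly close for all $j$, and so are their images
$\Phi(y)u^{Nj}$ and $g'u^{Nj}$. The first two sequences are at bounded
Hausdorff distance from $w_Q$, and the last two from $w_{Q'}$. Since
model maps are uniformly bilipschitz, it follows that a point of
$P\cap w_Q$ and a point of $Q\cap w_Q$ at distance at most $d$ have
uniformly close images. Likewise a point of $P'\cap w_{Q'}$ and a point
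of $Q'\cap w_{Q'}$ at distance at most $d'$ have uniformly close
preimages.

Now the pieces meeting a given $\gen a$-coset are one piece and some of
its children. Hence $\Phi$ and $\Phi^{-1}$ take the endpoints of any
$a$-edge to uniformly close points. They also preserve $b$-edges, so both
are Lipschitz.
\end{proof}

The map $\Phi$ matches the vertical lines of $B$ with those of $B'$. A
second matching takes care of the horizontal lines.

\begin{lemma}\label{le:Psi}
There is a bijection $\Psi\colon B\to B'$, at bounded distance from
$\Phi$, that commutes with right multiplication by $u$.
\end{lemma}
\begin{proof}
If $m=1$, then $m'=1$ and $\rho'$ is faithful. So $\theta(u)=u$, and
$\Psi=\theta$ will do. Otherwise $m,m'\ge2$. Let $E_i$ be the set of
horizontal lines of height $i$ in $B$, with the pseudometric pulled back
from $T_B$. There are $k$ of them over each vertex of height $i$. In the
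forest spanned by the vertices of heights $i$ and $i+1$, these vertices
have valences $|n|\ge3$ and $m\ge2$ respectively. After rooting each
component, every vertex of height $i$ has at least two descendants at
distance $2$. So $E_i$ is $2$-expanding, and so is $E_i'$.

Since $\Phi$ is bilipschitz, preserves height and commutes with $u^N$, it
and its inverse induce maps between $E_i$ and $E_i'$ that satisfy the
hypotheses of Lemma \ref{le:match} uniformly in $i$. We obtain a
height-preserving bijection $e\mapsto e'$ of horizontal lines, with $e'$
uniformly close to $\Phi(e)$. For each $e$ choose $y\in e$ and $y'\in e'$
uniformly close to $\Phi(y)$, and put $\Psi(yu^j)=y'u^j$. By Lemma
\ref{le:block}(1) this point is uniformly close to $\Phi(y)u^j$, and
hence to $\Phi(yu^j)$.
\end{proof}

\begin{proposition}\label{pr:glue}
There is a bilipschitz bijection $G\to G'$.
\end{proposition}
\begin{proof}
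We define two maps $F,F^*\colon G\to G'$. On each block they will have
the form
$$F(gy)=g'\Phi(y),\qquad F^*(gy)=g'\Psi(y)\qquad (y\in B)$$
for some $g$ and $g'$, and they will satisfy
\begin{equation}\label{eq:glue}
F^*(zt)=F(z)t\qquad\text{for all }z\in G.
\end{equation}
Start with $F=\Phi$ and $F^*=\Psi$ on $B$, and work outwards in $\cS$.
When we cross an edge $v$ to a new block, one side of \eqref{eq:glue} is
already defined for $z\in v$. Choose $g,g'$ for the new block so that
\eqref{eq:glue} holds at one point of $v$. It then holds along all of
$v$, because $F$ commutes with $b$, $F^*$ commutes with $u$, and $bt=tu$.

On each block, $F$ is bijective on vertical lines and $F^*$ is bijective
on horizontal lines. So the resulting map $\cS\to\cS'$ is locally
bijective, hence an isomorphism, and $F$ and $F^*$ are bijections. They
are uniformly bilipschitz on blocks and at bounded distance from each
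other, and the same holds for their inverses. By \eqref{eq:glue}, $F$ and
$F^{-1}$ also take the endpoints of any $t$-edge to uniformly close
points.
\end{proof}

\section{Quasi-isometries preserve pieces}\label{sec:pieces}

The result of this section is in the spirit of Papasoglu's theorem
\cite{Papasoglu}. We give a direct proof, which also provides the uniform
constants needed later.

Let $\gamma\colon\Z\to G$ be a coarse embedding with image $L$. Let
$G=U\sqcup V$ be a partition such that every edge from $U$ to $V$ has its
endpoints in $N_R(L)$. Call a set $S$ \emph{$K$-unsplit} if
$S\setminus N_K(L)$ is contained in $U$ or in $V$. Then $N_r(S)$ is
$(K+R+r)$-unsplit. In the next two lemmas, all bounds depend only on $G$,
on $R$, and on the control functions of $\gamma$.

A \emph{plane} in a piece $P$ is the union $\Pi$ of the rows along a
bi-infinite ascending geodesic of $T_P$. Join its points by $b$-edges and
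$c$-edges. The coordinates $(x,h)$ then exhibit $\Pi$ as the vertex set
of a tiling of $\R^2$ by rectangles, each bounded by the relator of $C$.
A box of the form \eqref{eq:box} has bounded diameter in this graph, so
planes are uniformly coarsely embedded in $G$. Every row and every
vertical line of $P$ lies in a plane of $P$.

\begin{lemma}\label{le:plane}
There is a $K$ such that every plane $\Pi$ either is $K$-unsplit or
contains $L$ in a finite neighborhood.
\end{lemma}
\begin{proof}
Assume that the second alternative fails. We use cellular cochains of the
tiling with coefficients in $\Z/2$, identify them with their supports,
and write $\partial$ for the coboundary. Let
$\omega=\partial(U\cap\Pi)$. Assign to each edge $\epsilon$ of $\omega$
an integer $s(\epsilon)$ such that $\epsilon$ is within $R+d$ of
$\gamma(s(\epsilon))$. Let $\omega_j$ consist of the edges of $\omega$
with $s\le j$, and put $Z_j=\partial\omega_j$.

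Since $\partial\omega=0$, a face in $Z_j$ has an edge of $\omega$ with
$s\le j$ and another with $s>j$. These two values of $s$ differ by a
bounded amount, so $Z_j$ lies within a bounded distance of $\gamma(j)$.
By our assumption some $Z_j$ is therefore empty. The cochain
$\omega_j+\omega_{j-1}$ is finite and each edge borders two faces, so the
parity of $|Z_j|$ does not depend on $j$. Thus every $|Z_j|$ is even.
Joining the faces of $Z_j$ in pairs by short paths in the dual graph, we
write $Z_j=\partial\eta_j$ with $\eta_j$ supported within a bounded
distance of $\gamma(j)$.

Now $\zeta_j=\omega_j+\omega_{j-1}+\eta_j+\eta_{j-1}$ is a cocycle
supported within a bounded distance of $\gamma(j)$. It is dual to a union
of closed curves lying in a box of bounded diameter. So
$\zeta_j=\partial W_j$, where the set $W_j$ of vertices with odd winding
number lies in that box, and hence within a bounded distance $K$ of
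$\gamma(j)$. The sum $\sum_j\zeta_j$ is locally finite and equals
$\omega$. Hence $(U\cap\Pi)+\sum_jW_j$ has zero coboundary and is
constant. This says that $\Pi$ is $K$-unsplit.
\end{proof}

\begin{lemma}\label{le:unsplit}
There is a $K$ such that every piece $P$ is $K$-unsplit.
\end{lemma}
\begin{proof}
Let $\ell$ be a row or vertical line of $P$. It lies in a plane of $P$.
It also lies in a bounded neighborhood of a plane on the other side of
the edge $\ell$ of $\cT$: the row $g\gen c$ is close to the vertical line
$gt^{-1}\gen b$, and the vertical line $g\gen b$ is close to the row
$gt\gen c$. If both planes contain $L$ in a finite neighborhood, then $L$
is parallel to $\ell$ by \eqref{eq:sep}. So Lemma \ref{le:plane} gives a
$K>R+d$ such that each row or vertical line not parallel to $L$ is
$K$-unsplit. Such a line lies in no finite neighborhood of $L$, so it
singles out one of $U$ and $V$, which we call its \emph{type}.

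Suppose first that $L$ is not parallel to the rows of $P$. Two adjacent
rows are joined by $b$-edges at regular intervals, and some of these
edges lie outside $N_K(L)$. So adjacent rows have the same type. As $T_P$
is connected, $P$ is $K$-unsplit.

Suppose now that $L$ is parallel to the rows of $P$. Then every vertical
line of $P$ has a type, and the height is bounded on $P\cap N_K(L)$. A
sufficiently high or low row of $P$ therefore misses $N_K(L)$ and lies
entirely in $U$ or in $V$. All vertical lines through such a row have the
same type. Fix $y\in P$. By Lemma \ref{le:block}(2), the type of the
vertical line through $yc^i$, as a function of $i$, has periods $\nu^j$
and $\mu^j$ for large $j$. These are coprime, so the function is
constant. Since $b$ and $c$ generate $C$, all vertical lines of $P$ have
the same type, and again $P$ is $K$-unsplit.
\end{proof}

\begin{proposition}\label{pr:pieces}
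A quasi-isometry $f\colon G\to G'$ induces bijections $X\mapsto X'$ of
blocks, $P\mapsto P'$ of pieces, $v\mapsto v'$ of vertical lines, and
$e\mapsto e'$ of horizontal lines. They respect inclusion in blocks and
the inclusion of vertical lines in pieces, and $(vt)'=v't$. In each case
the Hausdorff distance between $f(Y)$ and $Y'$ is bounded in terms of the
groups and the quasi-isometry constants.
\end{proposition}
\begin{proof}
Let $P$ be a piece and $\ell$ an edge of $\cT'$. Apply Lemma
\ref{le:unsplit} to the preimages of the two sides of $\ell$, taking for
$L$ the image of $\ell$ under a quasi-inverse of $f$. We find a uniform
$K$ such that $f(P)\setminus N_K(\ell)$ lies on one side of $\ell$. This
set is nonempty, since a piece has exponential growth and so does not
coarsely embed in $\Z$. Orient $\ell$ towards that side.

Fix $y\in f(P)$. If we follow oriented edges starting from the piece of
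$y$, then every edge $\ell$ that we cross satisfies $y\in N_K(\ell)$.
There are only finitely many such edges, so we reach a vertex of $\cT'$
towards which all its edges point. The set $f(P)$ lies in the
$(K+1)$-neighborhood of the corresponding coset. By growth again, this
coset is a piece $P'$. By \eqref{eq:sep} no piece lies in a finite
neighborhood of another. Applying the same argument to a quasi-inverse,
we see that $P\mapsto P'$ is a bijection with the required bound.

A vertical line $v=g\gen b$ of $P$ lies in a bounded neighborhood of a
second piece, namely $gtC$. So $f(v)$ lies in bounded neighborhoods of
$P'$ and of another piece. By \eqref{eq:sep} it is at bounded Hausdorff
distance from a row or vertical line $v'$ of $P'$. Since $f$ induces a
quasi-isometry $P\to P'$, Lemma \ref{le:block}(3) shows that $v'$ is
vertical. It is unique by Lemma \ref{le:block}(4), and the quasi-inverse
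shows that $v\mapsto v'$ is a bijection.

Define the map on horizontal lines by $(vt)'=v't$. It and its inverse
preserve parallelism, so by Lemma \ref{le:parallel} it induces the
required bijection of blocks. Finally, if $P\subset X$ then $P'$ lies in
a finite neighborhood of $X'$, and hence in $X'$ by \eqref{eq:sep}.
\end{proof}

\section{The classification}\label{sec:invariants}

Fix a quasi-isometry $f\colon G\to G'$, and keep the notation of
Proposition \ref{pr:pieces}. Here ``uniform'' means bounded in terms of
the groups and the constants of $f$.

\begin{lemma}\label{le:stretch}
We have $\lambda=\lambda'$. For every block $X$ the origin of $X'$ can be
chosen so that $h(e')=h(e)$ for all horizontal lines $e\subset X$. With
this choice, there is a uniform $K$ such that vertical lines
$v_1,v_2\subset X$ that meet a common $\gen a$-coset of height $i$
satisfy
\begin{equation}\label{eq:stretch}
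\bigl|\,(x(v_1')-x(v_2'))-(x(v_1)-x(v_2))\,\bigr|\le K|\lambda|^i.
\end{equation}
\end{lemma}
\begin{proof}
Parametrize horizontal lines by powers of $u$ and vertical lines by
powers of $b$. Then $f$ induces uniform quasi-isometries
$f_e,f_v\colon\Z\to\Z$ from $e$ to $e'$ and from $v$ to $v'$. Since
$b^it=tu^i$, the maps $f_v$ and $f_{vt}$ agree up to a choice of base
points and a uniform error.

Let $e_1,e_2$ be horizontal lines of $X$. Put $p=h(e_1)-h(e_2)$ and
$p'=h(e_1')-h(e_2')$. By Lemma \ref{le:block}(1) and \eqref{eq:box}, the
point of $e_1$ with parameter $i$ stays within a bounded distance of the
point of $e_2$ with parameter $\lfloor\lambda^pi\rfloor$. The analogous
statement holds in $X'$. Therefore
\begin{equation}\label{eq:compare}
f_{e_2}(\lfloor\lambda^pi\rfloor)=(\lambda')^{p'}f_{e_1}(i)+O(1),
\end{equation}
where the error may depend on $e_1,e_2$ but not on $i$. Divide by $i$ and
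let $i\to\infty$. We find that $|\lambda|^p/|\lambda'|^{p'}$ is uniformly
bounded away from $0$ and $\infty$. That is, $p'=\kappa p$ up to a
uniform error, where $\kappa=\log|\lambda|/\log|\lambda'|>0$.

Apply this to the horizontal lines through two points of a vertical line
$v$. It gives $f_v(i)-f_v(j)=\kappa(i-j)$ up to a uniform error. This
holds for every vertical line of $G$, and every horizontal line has the
form $vt$. So the same formula holds for every $f_e$. Substituting it in
\eqref{eq:compare} gives the exact equality $\lambda^p=(\lambda')^{p'}$.

As $e_1,e_2$ vary, both $p$ and $p'$ take all integer values. So
$\lambda$ and $\lambda'$ generate the same multiplicative group, and
since both have modulus greater than $1$ they are equal. Thus $\kappa=1$
and $p=p'$, which allows the stated choice of origin. Each $f_e$ is now a
translation up to a uniform error. Every $\gen a$-coset is within
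distance $k$ of a horizontal line contained in it, so \eqref{eq:stretch}
follows from \eqref{eq:box}.
\end{proof}

From now on origins are chosen in this way. The next two lemmas describe
$f$ on a piece $P$, first for solvable pieces and then for the others.

\begin{lemma}\label{le:solvable}
If $\mu=1$, then $x(v')-x(v)$ is the same for all vertical lines $v$ of
$P$. Consequently $\delta A=\delta'A$.
\end{lemma}
\begin{proof}
Each vertex of $T_P$ has only one neighbor below it, so any two vertical
lines of $P$ meet common rows of arbitrarily low height. Let
$i\to-\infty$ in \eqref{eq:stretch}. For the last statement, recall that
$x(P)$ and $x(P')$ are cosets of $\delta A$ and $\delta'A$.
\end{proof}

\begin{lemma}\label{le:rows}
If $\mu>1$, there is a bijection $w\mapsto w^*$ from the rows of $P$ to
the rows of $P'$ such that a vertical line $v$ meets $w$ if and only if
$v'$ meets $w^*$. Moreover
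$$\delta|\lambda|^{h(w)}=\delta'|\lambda|^{h(w^*)}.$$
\end{lemma}
\begin{proof}
Each row is uniformly close to a horizontal line, so $f$ induces a
quasi-isometry $T_P\to T_{P'}$. It takes the projection of $v$ uniformly
close to that of $v'$, and by Lemma \ref{le:stretch} it preserves the
upward direction. For ends $\alpha,\beta$ of either tree, write
$\alpha\prec\beta$ if the geodesic from $\alpha$ to $\beta$ is ascending.
By Lemma \ref{le:block}(2), each finite part of such a geodesic lies in
the projection of a vertical line. So the induced bijection of ends and
its inverse preserve $\prec$.

We claim that $\prec$ determines the vertices. Call a product
$S_-\times S_+$ of sets of ends a \emph{rectangle} if both factors have
at least two elements and $\alpha\prec\beta$ for all
$(\alpha,\beta)\in S_-\times S_+$. Since $\mu,|\nu|\ge2$, the ascending
geodesics through a vertex $w$ form a rectangle $R(w)$. Two of these
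geodesics meet only in $w$, so no $R(w)$ contains another.

Conversely, any two geodesics $(\alpha_1,\beta_1)$ and
$(\alpha_2,\beta_2)$ of a rectangle meet. Otherwise the ascending
geodesics $(\alpha_1,\beta_2)$ and $(\alpha_2,\beta_1)$ would run along
the bridge between them in opposite directions. If $\alpha_1\ne\alpha_2$
and $\beta_1\ne\beta_2$, the intersection is finite. By the Helly
property of subtrees, all geodesics of the rectangle then have a common
vertex. So the $R(w)$ are exactly the maximal rectangles. This proves the
claim and gives the bijection $w\mapsto w^*$.

Write $w=y\gen c$ and $w^*=y^*\gen c$. We obtain a bijection $\sigma$ of
$\Z$ such that the vertical line through $yc^i$ corresponds to the one
through $y^*c^{\sigma(i)}$. By \eqref{eq:stretch},
\begin{equation}\label{eq:sigma}
\delta'\lambda^{h(w^*)}\sigma(i)=\delta\lambda^{h(w)}i+O(1).
\end{equation}
A linear function at bounded distance from a bijection of $\Z$ has slope
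$\pm1$, and the formula follows.
\end{proof}

\begin{theorem}\label{th:main}
For $G=G(m,n,k)$ and $G'=G(m',n',k')$ the following are equivalent:
\begin{enumerate}
\item There is a bilipschitz bijection $G\to G'$.
\item $G$ and $G'$ are quasi-isometric.
\item $\lambda=\lambda'$, the ratio $\delta/\delta'$ lies in
$\UU(\lambda)$, and $d,d'$ are either both equal to $1$ or both greater
than $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{pr:glue} shows that (3) implies (1), which trivially
implies (2). Assume (2). Then $\lambda=\lambda'$ by Lemma
\ref{le:stretch}, and $\delta/\delta'\in\UU(\lambda)$ by Lemma
\ref{le:solvable} or Lemma \ref{le:rows}. By Proposition \ref{pr:pieces},
blocks of $G$ and $G'$ contain the same number of pieces, so $d=1$ if and
only if $d'=1$.
\end{proof}

\begin{corollary}\label{cor:noncomm}
The groups $G(4,6,1)$ and $G(6,9,1)$ are quasi-isometric but not
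commensurable.
\end{corollary}
\begin{proof}
Here $\lambda=\lambda'=3/2=\delta'/\delta$ and $d,d'>1$, so the groups
are quasi-isometric. An isomorphism of finite index subgroups would
extend to a quasi-isometry. By Proposition \ref{pr:pieces} it would take
a finite index subgroup of $B$ to a subgroup parallel to a conjugate of
$B'$. Two parallel subgroups intersect in a subgroup of finite index in
both \cite[Chapter 2]{MSW}. So $BS(4,6)$ and $BS(6,9)$ would be
commensurable, and by Casals-Ruiz, Kazachkov and Zakharov
\cite[Theorem 1.2]{CKZ} they are not.
\end{proof}

\section{Rigidity}\label{sec:rigid}

In this section $G=G(m,n,1)$ with $m,n$ coprime. Thus $a=c=u$, blocks are
pieces, and horizontal lines, rows and $\gen a$-cosets are the same
thing.

\begin{lemma}\label{le:straighten}
Every quasi-isometry $f\colon G\to G$ is at finite distance from a unique
bijection $\bar f$ that commutes with right multiplication by $a$ and
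$b$. The distance is bounded in terms of the constants of $f$. For every
$y$, the points $\bar f(yt)$ and $\bar f(y)t$ lie in the same block and
have the same height.
\end{lemma}
\begin{proof}
For $y$ on the vertical line $v$, let $\bar f(y)$ be the point of $v'$ of
height $h(y)$. This is a bijection commuting with $b$, and by Proposition
\ref{pr:pieces} and Lemma \ref{le:stretch} it is uniformly close to $f$.
If $e=vt$ lies in the block $X$, then $\bar f(yt)$ and $\bar f(y)t\in e'$
both lie in $X'$ and have height $h(e)$.

If $m=1$, a point of a block is determined by $(x,h)$. By Lemma
\ref{le:solvable}, $\bar f$ adds a constant to $x$ on each block, so it
commutes with $a$.

If $m>1$, Lemma \ref{le:rows} gives $h(w^*)=h(w)$. So $\bar f$ maps $w$
onto $w^*$ by the bijection $\sigma$ of \eqref{eq:sigma}, and
$\epsilon(i)=\sigma(i)-i$ is bounded. Vertical lines that meet a common
row have images that meet a common row of the same height. By Lemma
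\ref{le:block}(2), $\sigma$ therefore preserves congruence modulo $n^j$
and modulo $m^j$. Thus $\epsilon(i+n^j)-\epsilon(i)$ is a bounded
multiple of $n^j$, and vanishes once $j$ is large. The same holds for
$m^j$. Having coprime periods, $\epsilon$ is constant. So again $\bar f$
commutes with $a$.

For uniqueness, consider a bijection that commutes with $a$ and $b$ and
moves points a bounded distance. It preserves each block by
\eqref{eq:sep}, and each vertical line by Lemma \ref{le:block}(4). On a
block identified with $B$ it is left multiplication by some element. This
element preserves $\gen b$ and $a\gen b$, so it is a power of $b$ whose
affine action fixes $x(a)=1$. Hence it is trivial.
\end{proof}

The next lemma is part of the known description of the finite index
subgroups of $B$; see \cite{WhyteBS}. We include the short proof.

\begin{lemma}\label{le:transitive}
If $M$ has finite index in $B$, then any two vertices of $T_B$ of the
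same height lie in the same $M$-orbit.
\end{lemma}
\begin{proof}
We may assume that $M$ is normal. Let $q$ be the order of $a$ in $B/M$.
Since $a^m$ and $a^n$ are conjugate, $\gcd(q,m)=\gcd(q,n)$, and so both
equal $1$. Hence $\gen{a^q}$ is transitive on the upper neighbors of the
vertex $\gen a$, and also on its lower neighbors. By conjugation, the
stabilizer in $M$ of any vertex has the same property. The geodesic
between two distinct vertices of equal height has an interior local
maximum or minimum of height. A suitable element of $M$ fixing that
vertex moves one endpoint closer to the other, and we finish by
induction.
\end{proof}

\begin{theorem}\label{th:rigid}
Let $m$ and $n$ be coprime. If a finitely generated group $H$ is
quasi-isometric to $G(m,n,1)$, then there is a homomorphism
$H\to G(m,n,1)$ with finite kernel and finite index image.
\end{theorem}
\begin{proof}
Conjugating the left translations of $H$ by a quasi-isometry gives a
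proper cobounded quasi-action of $H$ on $G$. By Lemma
\ref{le:straighten} it is at bounded distance from an action
$(g,y)\mapsto g\cdot y$ that commutes with right multiplication by $a$
and $b$. This action has finite stabilizers and finitely many orbits. We
will change the $t$-edges of the Cayley graph so that $H$ preserves them
too.

Define a second action by $g*y=(g\cdot(yt^{-1}))t$. It commutes with
right multiplication by $a$. By Lemma \ref{le:straighten}, the points
$g*y$ and $g\cdot y$ are uniformly close, lie in the same block, and have
the same height.

\smallskip\noindent\emph{Step 1. There is a map $\pi\colon G\to G$ with
$\pi(g*y)=g\cdot\pi(y)$ and $\pi(ya)=\pi(y)a$, such that $\pi(y)$ has the
same block and height as $y$.}

Let $e$ be a horizontal line in a block $X$, and let $H_e$ be its
stabilizer for $*$. There is a homomorphism $\tau\colon H_e\to\Z$ with
$g*y=ya^{\tau(g)}$ for $y\in e$. Under the first action $H_e$ preserves
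$X$, and acts on it by left multiplications once $X$ is identified with
$B$. These preserve height. The orbit of $e$ in $T_X$ is bounded, so
$H_e$ fixes a vertex $e_1$ of $T_X$, say of height $h(e)+j$.

Each $g\in H_e$ adds a constant to $x$. This constant is
$\tau(g)\lambda^{h(e)}$, since $g^i\cdot y$ stays close to
$ya^{i\tau(g)}$ for all $i$. So
$$g\cdot z=za^{\tau(g)\lambda^{-j}}\qquad(z\in e_1),$$
and in particular $\tau(g)\lambda^{-j}$ is an integer. If $j>0$, this
integer is a multiple of $m$, by coprimality. As $a^mb^{-1}=b^{-1}a^n$,
the group $H_e$ then fixes the lower neighbors of $e_1$. If $j<0$, the
integer is a multiple of $n$, and $H_e$ fixes the upper neighbors. We may
therefore take $j=0$.

Now define $\pi$ on $e$ to be any bijection $e\to e_1$ commuting with
$a$. It intertwines the two actions of $H_e$. Do this for one horizontal
line in each $*$-orbit, and extend equivariantly. The point
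$g\cdot\pi(y)$ has the same block and height as $g\cdot y$, and hence as
$g*y$.

\smallskip\noindent\emph{Step 2. The map $\pi$ is a bijection.}

Under the first action, the stabilizer of a block $X$ has finitely many
orbits on $X$, so it acts through a finite index subgroup of $B$. The
image of $\pi$ is invariant under this stabilizer and contains a
horizontal line of $X$ of each height. By Lemma \ref{le:transitive},
$\pi$ is onto.

Define the covolume of an action to be $\sum 1/|H_y|$, where $y$ runs
over a set of orbit representatives and $H_y$ is the stabilizer. Our two
actions are conjugate by right multiplication by $t$, so they have the
same finite covolume. On the other hand, counting orbits through $\pi$
shows that the covolume of the second action is
$$\sum_y\frac{|\pi^{-1}(y)|}{|H_y|},$$
with representatives and stabilizers taken for the first action. Every
fiber is nonempty, so every fiber is a single point.

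\smallskip\noindent\emph{Step 3. A new right action.}

Put $y\circ a=ya$, $y\circ b=yb$ and $y\circ t=\pi(yt)$. Since
$\pi(ybt)=\pi(yta)=\pi(yt)a$, this defines a right action of $G$ on the
set $G$. It commutes with the first action of $H$, because
$$\pi((g\cdot y)t)=\pi(g*(yt))=g\cdot\pi(yt).$$
The map $\pi$ merely permutes the horizontal lines within each block. So
the new $t$-edges join the blocks in the pattern of the same tree $\cS$,
with one edge of the tree for each vertical and each horizontal line of a
block. In particular the new action is transitive. It is also free.
Indeed, $B$ acts freely, and a word that involves $t$ and is reduced in
the sense of Britton's lemma traces a nontrivial path in $\cS$ without
backtracking.

We can therefore define $\varphi\colon H\to G$ by
$g\cdot 1=1\circ\varphi(g)$. Since the actions commute, $\varphi$ is a
homomorphism. Its kernel is the finite stabilizer of the point $1$, and
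the right cosets of its image correspond to the finitely many orbits
of~$H$.
\end{proof}

\begin{corollary}\label{cor:BG}
Up to isomorphism, the finitely generated torsion-free groups
quasi-isometric to the Baumslag--Gersten group are exactly the groups
$$\gen{a_0,\dots,a_r,s\mid a_{i+1}a_ia_{i+1}^{-1}=a_i^2\ \ (0\le i<r),\ \
sa_0s^{-1}=a_r},\qquad r\ge1.$$
No finitely generated group quasi-isometric to the Baumslag--Gersten
group is residually finite.
\end{corollary}
\begin{proof}
All finite quotients of $G=G(1,2,1)$ are cyclic \cite{Baumslag}, and its
abelianization is infinite cyclic, generated by $t$. So its finite index
subgroups are the kernels of the maps onto $\Z/r$. These are
torsion-free, and have the displayed presentations with $a_i=t^iat^{-i}$
and $s=t^r$. The first statement now follows from Theorem
\ref{th:rigid}. So does the second: residual finiteness passes to
quotients by finite normal subgroups and to finite index overgroups, and
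$G$ is not residually finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baumslag}
G.~Baumslag. A non-cyclic one-relator group all of whose finite quotients
are cyclic. J. Austral. Math. Soc. {\bf 10} (1969), 497--498.

\bibitem{BN}
J.~A. Behrstock and W.~D. Neumann. Quasi-isometric classification of
graph manifold groups. Duke Math. J. {\bf 141} (2008), 217--240.

\bibitem{BM}
A.~V. Borschev and D.~I. Moldavanskii. On the isomorphism of some
one-relator groups. \textsc{arXiv:math/0502153}, 2005.

\bibitem{Brunner}
A.~M. Brunner. On a class of one-relator groups. Canad. J. Math. {\bf 32}
(1980), 414--420.

\bibitem{CKZ}
M.~Casals-Ruiz, I.~Kazachkov, and A.~Zakharov. Commensurability of
Baumslag--Solitar groups. \textsc{arXiv:1910.02117}, 2019.

\bibitem{CM}
C.~H. Cashen and A.~Martin. Quasi-isometries between groups with
two-ended splittings. Math. Proc. Cambridge Philos. Soc. {\bf 162}
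(2017), 249--291.

\bibitem{FM1}
B.~Farb and L.~Mosher. A rigidity theorem for the solvable
Baumslag--Solitar groups. With an appendix by D.~Cooper. Invent. Math.
{\bf 131} (1998), 419--451.

\bibitem{FM2}
B.~Farb and L.~Mosher. Quasi-isometric rigidity for the solvable
Baumslag--Solitar groups, II. Invent. Math. {\bf 137} (1999), 613--649.

\bibitem{Gersten}
S.~M. Gersten. Dehn functions and $l_1$-norms of finite presentations. In
{\em Algorithms and Classification in Combinatorial Group Theory}, MSRI
Publ. {\bf 23} (Springer, 1992), 195--224.

\bibitem{Gromov}
M.~Gromov. Asymptotic invariants of infinite groups. In {\em Geometric
Group Theory, Vol.~2}, LMS Lecture Notes {\bf 182} (Cambridge Univ.
Press, 1993), 1--295.

\bibitem{MSW}
L.~Mosher, M.~Sageev, and K.~Whyte. Quasi-actions on trees II: Finite
depth Bass--Serre trees. Mem. Amer. Math. Soc. {\bf 214} (2011),
no.~1008.

\bibitem{Papasoglu}
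P.~Papasoglu. Quasi-isometry invariance of group splittings. Ann. of
Math. (2) {\bf 161} (2005), 759--830.

\bibitem{SW}
S.~Shepherd and D.~J. Woodhouse. Quasi-isometric rigidity for graphs of
virtually free groups with two-ended edge groups. J. Reine Angew. Math.
{\bf 782} (2022), 121--173.

\bibitem{WhyteBilip}
K.~Whyte. Amenability, bilipschitz equivalence, and the von Neumann
conjecture. Duke Math. J. {\bf 99} (1999), 93--112.

\bibitem{WhyteBS}
K.~Whyte. The large scale geometry of the higher Baumslag--Solitar
groups. Geom. Funct. Anal. {\bf 11} (2001), 1327--1343.

\end{thebibliography}
\end{document}
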